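\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\lambN}{\lambda_2^{\mathrm N}}
\newcommand{\lambD}{\lambda_1^{\mathrm D}}
\newcommand{\VD}{\mathsf V_{\mathrm D}}
\newcommand{\me}{\mathsf e}
\newcommand{\mv}{\mathsf v}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Optimal upper bounds on the spectral gap]{Local girth, diameter and length: optimal upper bounds on the spectral gap of quantum graphs}
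\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkolaiko, Kennedy, Kurasov and Mugnolo bounded the first Dirichlet eigenvalue of a metric graph of girth $s$ by $\pi^2/s^2$. We show that $s$ can be replaced, with the same constant, by the quadratic mean of a local girth, and that this is the last admissible mean in a natural scale. For standard vertex conditions we replace the linear dependence on the total length in their estimates by the correct, squared logarithmic, one. For a local version of the girth we obtain the sharp leading constant. For the diameter and the triameter we determine the largest possible spectral gap exactly, for every value of the total length.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\G$ be a compact, connected metric graph with edge lengths $\ell_\me$ and total length $L$. The long-time behaviour of heat flow on $\G$ is governed by the lowest positive eigenvalue of the Laplacian. We call it $\lambN$ if all vertices carry standard conditions, and $\lambD$ if a non-empty set $\VD$ of vertices carries Dirichlet conditions instead.\footnote{Our conventions and the standard facts we use are in Appendix~\ref{sec:app}.}

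Which geometric features force this eigenvalue to be small? Berkolaiko, Kennedy, Kurasov and Mugnolo \cite{BKKM} considered the \emph{girth} $s$, the length of a shortest cycle once all Dirichlet vertices have been identified. Their main theorem \cite[Theorem~1.3]{BKKM} is
\begin{equation}\label{eq:oldD}
\lambD(\G)\le \frac{\pi^2}{s^2}.
\end{equation}
They showed that $s$ alone does not control $\lambN$, and proved instead that
\begin{equation}\label{eq:oldN}
\lambN(\G)<\min\left\{\frac{48L}{s^3},\ \frac{24L}{D^3},\ \frac{12L}{T^3},\ \frac{6L}{A^3}\right\},
\end{equation}
where $D$, $T$ and $A$ are the diameter, triameter and avoidance diameter (see Section~\ref{sec:diam}). Other upper bounds combine the diameter with the total length \cite{KKMM}, the number of vertices \cite{BCJ} or the Betti number \cite{DKMPT}. The recent paper \cite{Mug} uses expanders to rule out many further candidates. We improve \eqref{eq:oldD} and all four estimates in \eqref{eq:oldN}.

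Although \eqref{eq:oldD} is attained by equilateral stars, a single short cycle makes it ineffective.

\begin{example}\label{ex:star}
For small $\delta>0$ let $\eta=\arctan(2\tan\delta)$, and let $\G$ be the star with edge lengths $\pi-\delta,\eta,\eta$ and Dirichlet conditions at its three leaves. Since $\cot(\pi-\delta)+2\cot\eta=0$, suitable multiples of the sine of the distance from each leaf form a positive eigenfunction. Thus $\lambD=1$. But $s=2\eta$, so the right-hand side of \eqref{eq:oldD} diverges as $\delta\to0$.
\end{example}

We therefore measure girth locally.

\begin{definition}
A path is \emph{reduced} if it never turns back, either inside an edge or at a vertex. For a finite non-empty set $Z\subset\G$, a \emph{$Z$-excursion} is a reduced path of positive length which starts and ends in $Z$ and avoids $Z$ in between. We write
\begin{itemize}
\item $s_\me$ for the length of a shortest $\VD$-excursion traversing the edge $\me$;
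\item $S(x)$ for the length of a shortest $\{x\}$-excursion, where $x\in\G$.
\end{itemize}
\end{definition}

An excursion may use an edge twice, as in a lasso, and the edge then counts twice. After $Z$ is identified to a point, every $Z$-excursion contains a cycle. Hence $s_\me\ge s$ and, if there are no Dirichlet vertices, $S(x)\ge s$.

We call $\G$ \emph{pruned} if it has no standard vertex of degree one. Any graph of positive girth can be pruned by repeatedly deleting the edges that end at such vertices. This preserves $s$ and does not decrease $\lambD$ or $\lambN$.

\subsection{An estimate based on mean girth}\label{sec:mean}

\begin{theorem}\label{thm:mean}
Let $\G$ be pruned and have at least one Dirichlet vertex. Then every $s_\me$ is finite, and
\begin{equation}\label{eq:mean}
\lambD(\G)\le\frac{\pi^2}{\bar s^{\,2}},\qquad\text{where}\quad \bar s^{\,2}:=\frac1L\sum_\me \ell_\me s_\me^2 .
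\end{equation}
Equality holds if and only if every component of $\G\setminus\VD$ is a star with at least two edges, and all edges of all these stars have the same length.
\end{theorem}

Here an interval counts as a star with two edges. Since $\bar s\ge s$, the theorem contains \eqref{eq:oldD}. In Example~\ref{ex:star} it gives $\lambD\le1+O(\delta)$. The proof in \cite{BKKM} follows the ground state to find one short path or lasso. Ours decomposes the whole graph into paths and builds a test function on them.

One may try to give still more weight to the edges with large $s_\me$, by asking whether
\begin{equation}\label{eq:scale}
\lambD(\G)\le\pi^2\,\frac{\sum_\me\ell_\me s_\me^{\,q}}{\sum_\me\ell_\me s_\me^{\,q+2}}.
\end{equation}
The right-hand side is non-increasing in $q$. It runs from $\pi^2/\min s_\me^2$ at $q=-\infty$, which is already at most $\pi^2/s^2$, to $\pi^2/\max s_\me^2$ at $q=+\infty$. Theorem~\ref{thm:mean} is the case $q=0$, and this is the exact threshold.

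\begin{proposition}\label{prop:range}
Inequality \eqref{eq:scale} holds for all graphs as in Theorem~\ref{thm:mean} if and only if $q\le0$.
\end{proposition}

\subsection{Estimates based on girth and total length}\label{sec:girth}

For the rest of the introduction all vertices are standard. Set
\[
\omega:=\arcsin\tfrac13,\qquad c:=\frac{2\omega}{\log2}=0.9805\ldots,\qquad
F(X):=2\pi+c\log X+c\log(1+\log X).
\]
It now suffices that the local girth be large at a single point.

\begin{theorem}\label{thm:girth}
Let $\G$ be pruned, $x\in\G$ and $S=S(x)$. Then $S\le L$ and
\begin{equation}\label{eq:local}
S\sqrt{\lambN(\G)}\le F(L/S).
\end{equation}
Equality holds for a cycle. Moreover, there are pairs $(\G,x)$ with $L/S\to\infty$ and $S\sqrt{\lambN(\G)}\ge F(L/S)-8$.
\end{theorem}

Thus both unbounded terms of $F$ are sharp. Pruning, together with $S\ge s$ and the inequality $F(X)\le2\pi+\pi\log X\le2\pi\sqrt X$, gives the following.

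\begin{corollary}\label{cor:girth}
Every graph of girth $s>0$ satisfies
\[
\lambN(\G)\le\frac{F(L/s)^2}{s^2}\le\frac{4\pi^2L}{s^3}.
\]
\end{corollary}

For Tutte's 12-cage, where $L=189$, $s=12$ and $\lambN\approx0.379$ \cite[Example~1.5]{BKKM}, this gives $0.735$, while $48L/s^3=5.25$.

\begin{remark}\label{rem:moore}
The order $s^{-2}\log^2(L/s)$ in Corollary~\ref{cor:girth} is optimal. Let $c_*$ be the upper limit of $s\sqrt{\lambN}/\log(L/s)$ over all graphs as $L/s\to\infty$. A $k$-regular graph with unit edges and second adjacency eigenvalue $\nu_2$ has $\sqrt{\lambN}=\arccos(\nu_2/k)$ \cite{Bel}. By \cite{LPS} there are $6$-regular graphs on $N\to\infty$ vertices with $\nu_2\le2\sqrt5$ and $s\ge\frac43\log_5N-O(1)$. Hence
\[
0.60<\frac{4\arcsin(2/3)}{3\log5}\le c_*\le c .
\]
In the same way, cubic Ramanujan graphs ($\nu_2\le2\sqrt2$) of girth $(\gamma-o(1))\log_2N$ give $c_*\ge\gamma c/2$. The preprint \cite{Cubic} announces such graphs with $\gamma=3/2$, which yields $c_*\ge3c/4$.

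We do not determine $c_*$. Any proof that $c_*<c$ would show that cubic Ramanujan graphs cannot approach the Moore bound $\gamma=2$, which to our knowledge is an open problem.
\end{remark}

The principle that a spectral gap forces exponential volume growth is due to Brooks \cite{Bro}; see \cite{KN} for metric graphs. Brooks' growth rate corresponds to the constant $1$ in place of $c$. The sharp value reflects the fact that a tree can only branch in whole edges.

\subsection{Estimates based on diameters and total length}\label{sec:diam}

For $n\ge2$ let
\[
D_n:=\max_{x_1,\dots,x_n\in\G}\ \min_{i\ne j}\dist(x_i,x_j),
\]
so that $D_2=D$ is the diameter and $D_3=T$ the triameter. We find the maximum of $\lambN$ for given $L$ and $D_n$, and begin by describing the maximisers.

For $0<\eps\le\frac13$ let $M$ be the least integer with $(2M+1)\eps\ge1$. Put
\[
z_m:=\sqrt{\frac{m(m+1)}{1-(2m+1)\eps}}\quad(0\le m<M),\qquad z_m:=\infty\quad(m\ge M),
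\]
and
\[
\alpha_m:=\arctan\frac{z_m}m-\arctan\frac{z_{m-1}}m,\qquad
D(\eps):=2\sum_{m=1}^M\alpha_m,\qquad L(\eps):=2\sum_{m=1}^Mm\,\alpha_m .
\]
Let $\mathcal H_\eps$ be the pumpkin chain with vertices $\mv_0,\dots,\mv_M$ in which $\mv_{m-1}$ and $\mv_m$ are joined by $m$ parallel edges of length $\alpha_m$. Let $\mathcal H_{\eps,n}$ consist of $n$ copies of $\mathcal H_\eps$ glued at $\mv_M$. We show in Lemma~\ref{lem:Lambda} that
\begin{equation}\label{eq:Lambda}
\Lambda\bigl(L(\eps)/D(\eps)\bigr):=D(\eps)^2
\end{equation}
defines a non-decreasing function on $[1,\infty)$, with $\Lambda(1)=\pi^2$ and
\begin{equation}\label{eq:asymp}
\sqrt{\Lambda(X)}=\log X+\log\log X+O(1)\qquad(X\to\infty).
\end{equation}

\begin{theorem}\label{thm:diam}
For every $\G$ and every $n\ge2$ we have $L\ge nD_n/2$ and
\begin{equation}\label{eq:diam}
\lambN(\G)\le\frac1{D_n^2}\,\Lambda\!\left(\frac{2L}{nD_n}\right).
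\end{equation}
For every $n$ and all prescribed values $L\ge nD_n/2>0$, equality is attained by a rescaled copy of some $\mathcal H_{\eps,n}$.
\end{theorem}

In particular, $\Lambda(L/D)/D^2$ and $\Lambda(2L/(3T))/T^2$ are the best possible bounds in terms of $(L,D)$ and $(L,T)$.

\begin{example}
For $\eps=\frac15$, the graph $\mathcal H_{\eps,2}$ has $X=L/D\approx1.388$ and $\Lambda(X)\approx14.14$. The bounds on $\lambN D^2$ from \cite[Theorem~7.1]{KKMM} and from \eqref{eq:oldN} are $\pi^2(4X-3)\approx25.2$ and $24X\approx33.3$.
\end{example}

Logarithmic bounds relating distances to the spectral gap are classical for combinatorial graphs and manifolds \cite{AM,CGY}; the point of Theorem~\ref{thm:diam} is that it is exact. Its proof starts from the reduction to pumpkin chains and Sturm--Liouville problems introduced in \cite{KKMM}. The resulting optimisation is an integer-valued relative of Turner's problem of the lightest rod with a given frequency \cite{Tur}.

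Finally, the avoidance diameter of \cite{BKKM} is $A=\max_\gamma\min_{t\in\mathbb S^1}\dist(\gamma(t),\gamma(-t))$, where $\gamma$ ranges over the continuous injections $\mathbb S^1\to\G$.

\begin{corollary}\label{cor:avoid}
If $\G$ contains a cycle, then $\lambN(\G)\le\Lambda(L/A)/A^2$. There are graphs with $L/A\to\infty$ and $A\sqrt{\lambN}\ge\log(L/A)-O(1)$.
\end{corollary}

This improves $6L/A^3$ for large $L/A$, and by \eqref{eq:asymp} its leading term is sharp. We do not know whether the term $\log\log(L/A)$ is needed.

\section{Proofs}

We use the following set-up twice. Let $Z$ be a non-empty set of vertices such that all other vertices have degree at least two. Call $d:=\dist(\cdot,Z)$ the \emph{height}. Insert a dummy vertex at each local maximum of $d$ inside an edge. Then $d$ has constant slope $\pm1$ on each edge, and we orient all edges upwards.

Vertices in $Z$ have no incoming edge, and every other vertex has at least one. A vertex outside $Z$ is a \emph{junction} if it has at least two incoming edges, and \emph{ordinary} otherwise. An ordinary vertex has at least one outgoing edge. Any ascending path from $Z$ to a junction $\mv$ extends to a $Z$-excursion of length $2d(\mv)$: leave $\mv$ along a different incoming edge and descend to $Z$.

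\subsection{Proof of the results in Section~\ref{sec:mean}}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Take $Z=\VD$. Subdividing edges does not change $\bar s$.

\emph{Step 1: decomposition into paths.} For an edge $\me$, let $b(\me)$ be the least height of a junction at the end of an ascending path that begins with $\me$. Such a path exists, because one can keep ascending at every ordinary vertex. Extending it downwards to $Z$ and applying the observation above gives
\begin{equation}\label{eq:sb}
s_\me\le2b(\me).
\end{equation}
If $\me$ ends at an ordinary vertex, then $b(\me)$ is the minimum of $b$ over the outgoing edges there. Choose one outgoing edge attaining this minimum and call it the successor of $\me$. Each edge is the successor of at most one edge, so the maximal chains of successors partition the edges into ascending paths, which we call \emph{strands}.

A strand $P$ starts at some height $a_P$ and ends at a junction of height $b_P$. Its length is $|P|=b_P-a_P$, and $b(\me)=b_P$ for all its edges. Its interior vertices are ordinary, and every ordinary vertex is interior to exactly one strand. If $P$ starts at an interior vertex of a strand $Q$, then
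\begin{equation}\label{eq:parent}
a_Q<a_P\qquad\text{and}\qquad b_Q\le b_P,
\end{equation}
the latter by the choice of successors.

\emph{Step 2: the test function.} Put $f=d$ on $\VD$ and at all junctions. Treat the strands in order of increasing $a_P$. When $P$ is reached, the value $y_P$ of $f$ at its initial vertex has been defined, and on $P$ we set
\[
f:=y_P+(b_P-y_P)\sin\theta,\qquad \theta:=\frac\pi2\cdot\frac{d-a_P}{b_P-a_P}.
\]
At the end of $P$ this equals $b_P$, the value assigned to that junction. Hence $f\in H^1(\G)$, and $f$ vanishes on $\VD$. We claim that
\begin{equation}\label{eq:inv}
a_P\le y_P\le b_P,\qquad\text{and}\qquad d\le f\le b_P\ \text{ on }P.
\end{equation}
The first statement implies the second. Indeed, $t:=2\theta/\pi\le\sin\theta\le1$ gives
\[
b_P\ge f\ge(1-t)y_P+tb_P\ge(1-t)a_P+tb_P=d.
\]
If $P$ starts in $\VD$ or at a junction, the first statement holds because $y_P=a_P$. Otherwise $P$ starts inside an earlier strand $Q$, and induction and \eqref{eq:parent} give $a_P\le y_P\le b_Q\le b_P$. This proves \eqref{eq:inv}.

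\emph{Step 3: the Rayleigh quotient.} By \eqref{eq:inv}, $0\le b_P-y_P\le|P|$, so
\[
\int_P|f'|^2=\frac{\pi^2}8\,\frac{(b_P-y_P)^2}{|P|}\le\frac{\pi^2}8|P|.
\]
Also $f=b_P\sin\theta+y_P(1-\sin\theta)\ge b_P\sin\theta$, so by \eqref{eq:sb}
\begin{equation}\label{eq:mass}
\int_Pf^2\ge\frac12b_P^2|P|\ge\frac18\sum_{\me\subset P}\ell_\me s_\me^2 .
\end{equation}
Summing over the strands and dividing proves \eqref{eq:mean}.

\emph{Step 4: equality.} If equality holds, then it holds in \eqref{eq:mass} for every $P$. This forces $y_P=0$ and hence $a_P=0$. Since all strands start in $\VD$, ordinary vertices have degree two and junctions have no outgoing edges. So each component of $\G\setminus\VD$ is a star of at least two strands meeting at a junction. Moreover, $f$ minimises the Rayleigh quotient and is therefore an eigenfunction. As $f=b_P\sin(\pi d/(2b_P))$ on $P$, every strand has length $\pi/(2\sqrt{\lambD})$. Conversely, for stars with common edge length $b$ we have $s_\me=2b$ for all $\me$ and $\lambD=\pi^2/(2b)^2$.
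\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
By H\"older's inequality $q\mapsto\log\sum\ell_\me s_\me^q$ is convex. So the right-hand side of \eqref{eq:scale} is non-increasing in $q$, and Theorem~\ref{thm:mean} settles all $q\le0$.

Let $q>0$ and take the star of Example~\ref{ex:star}, where $\lambD=1$ and $\eta=2\delta+O(\delta^3)$. The long edge has $s_\me=\pi-\delta+\eta$, and the short ones have $s_\me=2\eta$. Thus
\[
\sum_\me\ell_\me s_\me^q\,(s_\me^2-\pi^2)=2\pi^{q+2}\delta+O(\delta^2)+O(\delta^{1+q}).
\]
This is positive for small $\delta$, so \eqref{eq:scale} fails.
\end{proof}

\subsection{Proof of the results in Section~\ref{sec:girth}}

The constant $c$ comes from the following inequality. Let $h:=2/c=(\log2)/\omega$.

\begin{lemma}\label{lem:sub}
The function $g(z):=e^{h\arctan z}$ satisfies $g(y+z)\le g(y)+g(z)$ for all $y,z\in\R$.
\end{lemma}

\begin{proof}
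Since $g$ is positive and increasing, we may assume $y,z>0$. The function $\Psi(y,z):=g(y)+g(z)-g(y+z)$ extends continuously to $[0,\infty]^2$ and is positive on the boundary. If it took a negative value, it would have a negative interior minimum, at which $g'(y)=g'(z)=g'(y+z)$. Now
\[
g''(z)=\frac{h(h-2z)}{(1+z^2)^2}\,g(z),
\]
so $g'$ takes no value more than twice. As $y+z$ exceeds both $y$ and $z$, we must have $y=z$. But
\[
\arctan2z-\arctan z=\arctan\frac z{1+2z^2}\le\arctan\frac1{\sqrt8}=\omega ,
\]
so $g(2z)\le e^{h\omega}g(z)=2g(z)$. Thus $\Psi(z,z)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Rescale so that $\lambN=1$. Make $x$ a vertex, take $Z=\{x\}$, and put $\rho:=S/2$. There is no junction of height less than $\rho$. Call $r>0$ \emph{regular} if it is not the height of a vertex, and for such $r$ let $w(r)$ be the number of points of height $r$. All vertices with height in $(0,\rho)$ are ordinary, so $w$ is non-decreasing and at least $2$ on $(0,\rho)$. In particular $L\ge\int_0^\rho w\ge S$. Since $F\ge2\pi$ on $[1,\infty)$, we may assume $\rho>\pi$.

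\emph{Step 1: balls have Dirichlet eigenvalue at least one.} Fix a regular $r<\rho-\pi/2$, and let $\kappa:=\pi/(2(\rho-r))<1$. Let $f$ equal $0$ where $d\le r$, $\sin(\kappa(d-r))$ where $r\le d\le\rho$, and $1$ where $d\ge\rho$. Then
\[
\int_\G\bigl(|f'|^2-\kappa^2f^2\bigr)\le\kappa^2\int_r^\rho w(t)\cos\bigl(2\kappa(t-r)\bigr)\,dt\le0,
\]
because $w$ is non-decreasing while the cosine decreases and has mean zero.

Let $k^2$, $k>0$, be the first eigenvalue of the ball $\{d\le r\}$ with Dirichlet conditions at height $r$. Let $u$ be its eigenfunction, which is positive on $\{d<r\}$, extended by zero. Since $uf=0$, the min-max principle gives $1=\lambN\le\max\{\kappa^2,k^2\}$. Hence $k\ge1$.

\emph{Step 2: growth of spheres.} On the edges of $\{d<r\}$ put $z:=-u'/(ku)$, with derivatives taken upwards. Then $z'=k(1+z^2)$, so $(g\circ z)'=hk\,g\circ z$. For regular $t<r$ let
\[
V(t):=\sum_{d(y)=t}g(z(y)).
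\]
Between the heights of vertices, $V'=hkV\ge hV$. At an ordinary vertex, the Kirchhoff condition says that the incoming value of $z$ is the sum of the outgoing values. So by Lemma~\ref{lem:sub}, $V$ has no downward jumps.

At $x$ there are at least two outgoing values of $z$, and they sum to zero. If $\zeta$ is one of them, the lemma gives $V(0+)\ge g(\zeta)+g(-\zeta)\ge2$. Thus $V(t)\ge2e^{ht}$. Since $g\le e^{h\pi/2}$, letting $t\uparrow r$ yields
\[
w(r)\ge2e^{h(r-\pi/2)}\qquad\text{for all regular }r<\rho-\pi/2 .
\]

\emph{Step 3: the total length.} Let $E:=e^{h(\rho-\pi)}$, so that $S=2\pi+c\log E$. We use $w\ge2$ on $(0,\frac\pi2)$, Step~2 on $(\frac\pi2,\rho-\frac\pi2)$, and $w\ge2E$ on $(\rho-\frac\pi2,\rho)$, which follows by monotonicity. This gives
\[
L\ge\pi+c(E-1)+\pi E .
\]
With $X:=L/S$, this says that $\chi(E)\le0$, where
\[
\chi(t):=(\pi+c)t+\pi-c-X(2\pi+c\log t).
\]
The function $\chi$ is strictly increasing on $[X,\infty)$. Write $\xi:=\log X\ge0$. From $e^{-\xi}\ge1-\xi$ and $\log(1+\xi)\le\xi$ we get
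\[
\frac{\chi(X(1+\xi))}X=(\pi+c)(1+\xi)+(\pi-c)e^{-\xi}-2\pi-c\xi-c\log(1+\xi)\ge0 .
\]
Hence $E\le X(1+\xi)$, that is, $S\le F(X)$. This is \eqref{eq:local}. For a cycle, $S=L$ and both sides of \eqref{eq:local} equal $2\pi$.

\emph{Step 4: sharpness.} In the $3$-regular tree with unit edges, take the ball of integer radius $n$ about a vertex $x$, and glue all its leaves into one vertex $\mathsf o$. Then $S=2n$ and $L=3(2^n-1)$. Let $\theta_0:=\arctan(1/\sqrt2)$, so that $\theta_0+\omega=\arctan\sqrt2$, and put
\[
u:=2^{-j/2}\cos\bigl(\theta_0+\omega(d-j)\bigr)\qquad\text{where }j\le d\le j+1,\quad 0\le j<n.
\]
This function is positive and continuous, and solves $-u''=\omega^2u$. It has a maximum at $x$. It satisfies the Kirchhoff condition at every vertex other than $x$ and $\mathsf o$, since $\tan(\theta_0+\omega)=2\tan\theta_0$. Lemma~\ref{lem:super} gives $\lambN\ge\omega^2$.

On the other hand, $X\le2^n$ gives $1+\log X\le2n$, and so $X(1+\log X)\le3\cdot2^n$. Therefore
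\[
F(X)\le2\pi+c\log3+2\omega n\le8+S\sqrt{\lambN}. \qedhere
\]
\end{proof}

\subsection{Proof of the results in Section~\ref{sec:diam}}

For $0<\eps\le\frac13$ and integers $m\ge1$ let
\[
\phi_m(z):=\frac{m-\eps m^2}{m^2+z^2},\qquad\Phi(\eps):=\int_\R\max_{m\ge1}\phi_m(z)\,dz .
\]
The difference $\phi_{m+1}(z)-\phi_m(z)$ has the sign of $(1-(2m+1)\eps)z^2-m(m+1)$, so it is positive exactly when $|z|>z_m$. The sequence $(z_m)$ is non-decreasing. Hence for $z\neq0$ the maximum is attained at the index $m=m_\eps(z)$ with $z_{m-1}<|z|\le z_m$. It is positive, since $\phi_1>0$. Integration gives
\begin{equation}\label{eq:DL}
D(\eps)=\int_\R\frac{m_\eps(z)}{m_\eps(z)^2+z^2}\,dz,\qquad
L(\eps)=\int_\R\frac{m_\eps(z)^2}{m_\eps(z)^2+z^2}\,dz .
\end{equation}
Consequently, for all $\eps,\eps'\in(0,\frac13]$,
\begin{equation}\label{eq:dual}
D(\eps')-\eps L(\eps')\le\Phi(\eps)=D(\eps)-\eps L(\eps),\qquad\Phi(\eps)>0 .
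\end{equation}

\begin{lemma}\label{lem:Lambda}
The ratio $X(\eps):=L(\eps)/D(\eps)$ maps $(0,\frac13]$ onto $[1,\infty)$, and \eqref{eq:Lambda} defines a non-decreasing function satisfying \eqref{eq:asymp}. Moreover, $D(\eps)\to\infty$ as $\eps\to0$, and
\begin{equation}\label{eq:DlogL}
|D(\eps)-\log L(\eps)|\le4 .
\end{equation}
\end{lemma}

\begin{proof}
We bound $\phi_m(z)$ from above by $1/(1+z^2)$ for $|z|\le1$, by $1/(2|z|)$ for $1\le|z|\le1/(2\eps)$, and by $1/(4\eps z^2)$ elsewhere. This gives
\[
\Phi(\eps)\le\frac\pi2+\log\frac1{2\eps}+1\le\log\frac1\eps+2.
\]
For $m-1<|z|\le m$ we have $\phi_m(z)\ge\frac1{2m}-\eps$. Summing over $m\le1/\eps$ gives $\Phi(\eps)\ge\log\frac1\eps-2$.

Since $1\le m_\eps\le M\le1/\eps$, \eqref{eq:DL} shows that $\pi\le L(\eps)\le\pi/\eps$. By \eqref{eq:dual},
\[
D(\eps)\ge\Phi(\eps)\ge\log\tfrac1\eps-2\ge\log L(\eps)-4,\qquad
D(\eps)\le1+\Phi\bigl(1/L(\eps)\bigr)\le\log L(\eps)+3 .
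\]
This proves \eqref{eq:DlogL} and $D(\eps)\to\infty$. It also gives
\begin{equation}\label{eq:logX}
\log X(\eps)=D(\eps)-\log D(\eps)+O(1),
\end{equation}
so $X(\eps)\to\infty$ as $\eps\to0$. Each $\alpha_m$ is continuous in $\eps$ and vanishes when $m>M$, and $M$ is locally bounded. So $X$ is continuous. As $X\ge1$ and $D(\frac13)=L(\frac13)=\pi$, its range is $[1,\infty)$.

If $X(\eps')\le X(\eps)$, then \eqref{eq:dual} gives $1-\eps X(\eps)>0$ and
\[
D(\eps')\bigl(1-\eps X(\eps)\bigr)\le D(\eps')-\eps L(\eps')\le D(\eps)\bigl(1-\eps X(\eps)\bigr).
\]
Hence $D(\eps')\le D(\eps)$, so $\Lambda$ is well defined and non-decreasing. Inverting \eqref{eq:logX} gives \eqref{eq:asymp}.
\end{proof}

The next lemma is the main step. Taking the Riccati variable as the coordinate turns the optimisation over weights into a pointwise one.

\begin{lemma}\label{lem:SL}
Let $w$ be a step function on $[0,a]$ with positive integer values. Let $\kappa^2$, $\kappa>0$, be the first positive eigenvalue of $-(wu')'=\kappa^2wu$ with Neumann conditions. Then for $0<\eps\le\frac13$,
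\[
\kappa\int_0^a(1-\eps w)\,dr\le\Phi(\eps).
\]
\end{lemma}

\begin{proof}
By Sturm's oscillation theorem, the eigenfunction $u$ has exactly one zero $r_0$, and $0<r_0<a$. The function $z:=-wu'/(\kappa u)$ is continuous away from $r_0$ and vanishes at $0$ and $a$. Also $|z|\to\infty$ at $r_0$, because $wu'$ does not vanish there. Piecewise, it satisfies
\[
z'=\kappa\,\frac{w^2+z^2}{w}>0 .
\]
So $z$ maps $(0,r_0)$ bijectively onto $(0,\infty)$, and $(r_0,a)$ bijectively onto $(-\infty,0)$. Regarding $w$ as a function of $z$, we obtain
\[
\kappa\int_0^a(1-\eps w)\,dr=\int_\R\frac{w-\eps w^2}{w^2+z^2}\,dz\le\Phi(\eps). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Let $x_1,\dots,x_n$ realise $D_n$, and let $R:=D_n/2$. The open balls $B_i$ of radius $R$ about these points are disjoint. For $0<r<R$, the number $w_i(r)$ of points at distance $r$ from $x_i$ is a step function with positive integer values, and $|B_i|=\int_0^Rw_i\ge R$. Hence $X:=2L/(nD_n)\ge1$. Relabel the points so that $B_1$ and $B_2$ have the smallest total lengths. Then $|B_1|+|B_2|\le2L/n=XD_n$.

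Let $w(r):=w_1(r)$ on $(0,R)$ and $w(r):=w_2(2R-r)$ on $(R,2R)$. Let $\kappa^2$ and $u$ be the eigenvalue and eigenfunction of Lemma~\ref{lem:SL} on $[0,D_n]$, so that $\int wu=0$. Define $f:=u\circ\tau\in H^1(\G)$, where
\[
\tau:=R-\bigl(R-\dist(\cdot,x_1)\bigr)_++\bigl(R-\dist(\cdot,x_2)\bigr)_+ .
\]
Then $f$ is constant outside $B_1\cup B_2$, and for every $t\in\R$
\[
\int_\G|f'|^2=\int w|u'|^2=\kappa^2\int wu^2,\qquad
\int_\G(f-t)^2\ge\int w(u-t)^2\ge\int wu^2 .
\]
So $\lambN\le\kappa^2$ by \eqref{eq:var}. Choose $\eps$ with $X(\eps)=X$. Lemma~\ref{lem:SL} and \eqref{eq:dual} give
\[
\kappa D_n(1-\eps X)\le\kappa\int_0^{D_n}(1-\eps w)\,dr\le\Phi(\eps)=D(\eps)(1-\eps X).
\]
Since $1-\eps X>0$, we get $\kappa D_n\le D(\eps)=\sqrt{\Lambda(X)}$, which proves \eqref{eq:diam}.

Now consider $\mathcal H_{\eps,n}$, whose total length is $nL(\eps)/2$. Every point lies within $D(\eps)/2$ of the centre $\mv_M$, and the $n$ copies of $\mv_0$ are at mutual distance $D(\eps)$. So $D_n=D(\eps)$, and \eqref{eq:diam} reads $\lambN\le1$.

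On each edge from $\mv_{m-1}$ to $\mv_m$ put $u_\eps:=C_m\cos\theta$, where $\theta$ runs at unit speed from $\arctan(z_{m-1}/m)$ to $\arctan(z_m/m)$. Choose the constants $C_m>0$ to make $u_\eps$ continuous. Then $-u_\eps''=u_\eps$, and $u_\eps$ is positive except at the centre. Its derivative vanishes at $\mv_0$. For $0<m<M$, the derivatives on either side of $\mv_m$, taken towards the centre, add up to $-z_mu_\eps(\mv_m)$, so the Kirchhoff condition holds there. Lemma~\ref{lem:super} gives $\lambN\ge1$, and so equality holds. By Lemma~\ref{lem:Lambda} and scaling, these graphs realise all admissible pairs $(L,D_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:avoid}]
The upper bound follows from Theorem~\ref{thm:diam} with $n=2$, because $A\le D$ and $\Lambda$ is non-decreasing.

For the examples, let $\eps<\frac13$ and $N:=\lceil D(\eps)/\alpha_1\rceil$, and note that $\frac\pi4\le\alpha_1\le\frac\pi2$. Remove the $N$ pendant edges of $\mathcal H_{\eps,N}$ and double all remaining edges. Then join the $N$ copies of $\mv_1$ cyclically by edges of length $2\alpha_1$. The resulting graph has $L=NL(\eps)$. Viewed as a function of the distance to the centre, $u_\eps$ still satisfies the hypotheses of Lemma~\ref{lem:super}, so $\lambN\ge1$.

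A simple path between antipodal points of the new cycle either stays on the cycle or passes through the centre. Its length is at least $N\alpha_1\ge D(\eps)$ in the first case and at least $D(\eps)-2\alpha_1$ in the second. Thus $D(\eps)-\pi\le A\le D(\eps)$. As $\eps\to0$, the ratio $N/A$ stays between two positive constants, and \eqref{eq:DlogL} gives
\[
\log(L/A)=\log L(\eps)+O(1)=A+O(1)\to\infty. \qedhere
\]
\end{proof}

\appendix
\section{Conventions and standard facts}\label{sec:app}

See \cite{BK} for background. Our graphs have finitely many edges, each of finite length; loops and parallel edges are allowed. The Laplacian acts as $-d^2/dx^2$ on each edge. We write $\partial_\nu$ for the derivative along an edge in the direction of a vertex. \emph{Standard} conditions at a vertex are continuity and the Kirchhoff condition $\sum\partial_\nu f=0$. The \emph{Dirichlet} condition is $f=0$. Standard vertices of degree two (dummy vertices) may be inserted freely.

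Let $H^1(\G)$ be the space of continuous, edgewise $H^1$ functions. Then
\begin{equation}\label{eq:var}
\lambD=\min_{\substack{0\ne f\in H^1(\G)\\ f|_{\VD}=0}}\frac{\int|f'|^2}{\int f^2},\qquad
\lambN=\min_{\substack{f\in H^1(\G)\\ f\text{ non-constant}}}\frac{\int|f'|^2}{\min_{t\in\R}\int(f-t)^2}.
\end{equation}
Extending test functions by constants shows that pruning decreases neither quantity. By the min-max principle, $\lambN$ is also the minimum, over two-dimensional subspaces of $H^1(\G)$, of the largest Rayleigh quotient. An eigenfunction for $\lambD$ can be chosen non-negative, and it is strictly positive on $\G\setminus\VD$ if this set is connected \cite{Kur}.

Our lower bounds use the following form of the usual comparison with a positive supersolution.

\begin{lemma}\label{lem:super}
Let $\mathsf o$ be a vertex. Let $u$ be continuous on $\G$ and positive on $\G\setminus\{\mathsf o\}$, with $-u''=\mu u$ on every edge and $\sum\partial_\nu u\ge0$ at every vertex other than $\mathsf o$. Then $\lambN(\G)\ge\mu$.
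\end{lemma}

\begin{proof}
Let $\lambda$ be the first eigenvalue with a Dirichlet condition at $\mathsf o$ only, and let $\psi\ge0$ be an eigenfunction for it. Every two-dimensional subspace of $H^1(\G)$ contains a non-zero function vanishing at $\mathsf o$, so $\lambN\ge\lambda$. Integration by parts gives
\[
(\lambda-\mu)\int_\G u\psi=\sum_\mv\Bigl(\psi(\mv)\sum\partial_\nu u(\mv)-u(\mv)\sum\partial_\nu\psi(\mv)\Bigr).
\]
Every term on the right is non-negative: at $\mathsf o$ we have $\psi=0$ and $\partial_\nu\psi\le0$, and elsewhere $\sum\partial_\nu\psi=0$. Since $\int u\psi>0$, it follows that $\lambda\ge\mu$.
\end{proof}

\end{document}
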